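# The soliton on finite background as a global minimizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The soliton on finite background (Akhmediev breather) of the focusing nonlinear Schrödinger equation is known to be a critical point of certain conserved functionals. We prove that it is a global minimizer, although it is dynamically unstable. Suppose one sideband is unstable. Among all periodic signals with the quadratic energy and momentum of the background, an explicit second order functional is then minimized by the background, by this soliton, and by nothing else. That the displaced phase is independent of time follows from the minimization. With $N$ unstable sidebands the minimizers are exactly the multi-breathers. The functional then involves the first $2N+3$ conserved integrals, and this order is optimal. The proof rests on an exact identity that writes the excess of the functional as a sum of squares. A similar identity shows that every periodic finite-gap wave is a global constrained minimizer.

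**Keywords:** modulational instability; waves on finite background; constrained minimization; sum rule

## 1. Introduction

A slightly modulated wave train can focus into waves of almost three times its height and then return to a uniform state. In the nonlinear Schrödinger (NLS) model this process is described by the soliton on finite background (SFB) [2]. It is natural to ask which property distinguishes this wave from all others with the same period.

Van Groesen, Andonowati and Karjanto [1] proposed a variational answer. They introduced displaced phase-amplitude variables and assumed that the phase does not depend on time. Each time signal of the SFB is then a critical point of the quadratic energy on a level set of the Hamiltonian. Alejo, Fanelli and Muñoz [3] showed, without an assumption on the phase, that the SFB is a critical point of a conserved functional containing second derivatives. They also proved that it is orbitally unstable. Neither work shows that the SFB is an extremum, or that the variational property determines it.

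Minimization of higher conserved integrals goes back to Lax [4] for the KdV equation, whose multisolitons are local [5] and even global [6] constrained minimizers. For the periodic focusing NLS equation, constant and elliptic waves have been identified as global minimizers of the Hamiltonian [7]. Higher integrals provide local Lyapunov functionals for spectrally stable elliptic waves [8]. These results concern stable waves. The SFB lies on the unstable manifold of its background, where the Hamiltonian has a saddle.

In this Letter we show that the functional of [3] nevertheless attains its global minimum at the SFB, under two constraints, when one sideband is unstable. We find the corresponding principle for every modulation frequency, determine all minimizers, and prove that its order cannot be lowered. No smallness or symmetry of the competing signals is assumed.

We use the Floquet discriminant, whose role in modulational instability was developed by Li and McLaughlin [9]. In the focusing case it lies between $-1$ and $1$ on the real axis, and for the background it touches these bounds alternately. This permits an argument in the spirit of Chebyshev alternation and of the interpolation proofs of Bernstein's inequality [10].

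Section 2 collects notation and two lemmas. Section 3 derives the sum rule. Section 4 identifies the minimizers, specializes to the SFB and proves optimality. Section 5 treats other backgrounds, and Section 6 contains concluding remarks.

## 2. Preliminaries

We first recall the conserved integrals and then relate them to the spectral problem.

### 2.1. Conserved integrals

The amplitude in [1] satisfies $iA_\xi=\beta A_{\tau\tau}+\gamma|A|^2A$, with background height $r_0$ and $\alpha=\gamma r_0^2$. The substitution $u=\bar A/r_0$, $x=\alpha\xi/2$, $t=\tau\sqrt{\alpha/2\beta}$ gives
$$iu_x+u_{tt}+2|u|^2u=0,$$
with background $e^{2ix}$. A *signal* is a $T$-periodic function of $t$. A prime denotes its derivative, $\langle\cdot\rangle$ is the mean over a period, and $H^m$ is the periodic Sobolev space.

The modulation frequency $\nu=2\pi/T$ equals $\sqrt2\,\tilde\nu$ in the notation of [1]. The sideband $n\nu$, $n\ge1$, is unstable when $n\nu<2$. In Sections 3 and 4 we take $0<\nu<2$, and $N\ge1$ is the number of unstable sidebands.

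Define
$$g_1=\bar u,\qquad g_{j+1}=-ig_j'-u\sum_{a+b=j}g_ag_b,\qquad I_j(u)=\langle ug_j\rangle ,$$
where $a,b\ge1$. The $I_j$ are real and are conserved by the NLS equation [11]. The first three are the quadratic energy, the momentum and the Hamiltonian,
$$I_1=\langle|u|^2\rangle,\qquad I_2=\operatorname{Im}\langle u\bar u'\rangle,\qquad I_3=\langle|u'|^2-|u|^4\rangle .$$
We also need
$$I_5=\big\langle|u''|^2-6|u|^2|u'|^2-((|u|^2)')^2+2|u|^6\big\rangle .$$

### 2.2. The Floquet discriminant

Let $\Phi(t,k)$, with $\Phi(0,k)=\mathbb 1$, be the fundamental matrix of the Zakharov–Shabat system
$$\psi'=U\psi,\qquad U=\begin{pmatrix}-ik/2&u\\-\bar u&ik/2\end{pmatrix}.\tag{1}$$
The monodromy matrix $M_u(k)=\Phi(T,k)$ and the discriminant $\Delta_u=\frac12\operatorname{tr}M_u$ are entire in $k$. For real $k$ we have $M_u\in SU(2)$. Hence $-1\le\Delta_u\le1$ there, and in the Frobenius norm
$$\|M_u(k)\mp\mathbb 1\|^2=4\big(1\mp\Delta_u(k)\big).\tag{2}$$

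We use the standard estimate [12, Theorem 2.2]
$$M_u(k)=e^{-ikT\sigma_3/2}+o\big(e^{T|\operatorname{Im}k|/2}\big),\qquad |k|\to\infty,\tag{3}$$
where $\sigma_3=\operatorname{diag}(1,-1)$. Outside the discs $|k-j\nu|<\nu/4$, $j\in\mathbb Z$, the function $|\sin(Tk/2)|$ is comparable to $e^{T|\operatorname{Im}k|/2}$. This holds in particular on the circles $C_l=\{|k|=(l+\frac12)\nu\}$.

The following expansion is classical for smooth signals. We need it at the lowest regularity at which $I_{2m+1}$ makes sense.

**Lemma 1.** *Let $m\ge1$ and $u\in H^m$. For large imaginary $k$ we have $\Delta_u=\cos(Tq_u)$, where*
$$q_u(k)=\frac k2+\sum_{j=1}^{2m+1}\frac{I_j(u)}{k^j}+o\big(|k|^{-2m-1}\big),\qquad k\to\pm i\infty .$$

*Proof.* For imaginary $k$ the operator $(k+i\partial_t)^{-1}$ has norm at most $1/|k|$ on $H^m$. By contraction, for large $|k|$ the equation
$$kg=\bar u-ig'-ug^2\tag{4}$$
has a periodic solution with $\|g\|_{H^m}=O(1/|k|)$. Put $q_u=k/2+\langle ug\rangle$. Then $(1,-ig)\exp(-i\int_0^t(k/2+ug))$ solves (1) and has Floquet multiplier $e^{-iTq_u}$. Thus $\Delta_u=\cos(Tq_u)$.

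Set $g^{[j]}=k^j(g-\sum_{a<j}g_ak^{-a})$. We claim that $g^{[j]}\to g_j$ in $H^{m+1-j}$ for $1\le j\le2m+1$. For $j=1$ this holds because $k(k+i\partial_t)^{-1}$ tends strongly to the identity. Equation (4) gives $g^{[2]}=-i(g^{[1]})'-ug\,g^{[1]}$, which settles $j=2$. For $2\le j\le2m$ it gives
$$g^{[j+1]}=-i(g^{[j]})'-u\Big(\sum_{a=1}^{j-2}g_a\,g^{[j-a]}+g^{[j-1]}g^{[1]}\Big).$$
Multiplication $H^s\times H^{s'}\to H^{s'}$ is continuous when $s\ge1$ and $|s'|\le s$. In each product in the bracket the two Sobolev exponents add up to $2m+2-j\ge2$, so the bracket converges in $H^{m+2-j}$. Multiplication by $u$ is bounded on $H^{m-j}$, and the claim follows by induction. Pairing $g^{[2m+1]}\in H^{-m}$ with $u\in H^m$ gives the expansion. ∎

Since $\cot(Tq_v)$ is bounded for large imaginary $k$, two signals $u,v$ satisfy
$$\frac{\Delta_u-\Delta_v}{\sin(Tq_v)}=-T(q_u-q_v)+O\big(|q_u-q_v|^2\big).\tag{5}$$
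In particular, signals with the same discriminant have the same integrals $I_j$.

### 2.3. Summation of residues

The next lemma recovers a sum of residues of one sign from information on the imaginary axis.

**Lemma 2.** *Let $R$ be meromorphic, with only simple real poles $\kappa_j$ and residues $-c_j\le0$. Suppose that $R$ is polynomially bounded on the circles $C_l$ for large $l$. Suppose also that, for some polynomial $P$,*
$$R(k)=P(k)-c/k+o(1/|k|),\qquad k\to\pm i\infty .$$
*Then $\sum_jc_j=c$. If $c=0$, then $R=P$.*

*Proof.* Subtracting $P$, we may assume that $P=0$ and $|R|\le C|k|^d$ on the circles, with an integer $d\ge0$. Let
$$h(k)=\prod_{n=1}^{d+1}(1+k^2/n^2)^{-1}.$$
For $y>0$ the integral of $R(k)h(k/y)$ over $C_l$ tends to zero as $l\to\infty$. Hence
$$\sum_jc_j\,h(\kappa_j/y)=\sum_\omega yR(\omega y)\operatorname{Res}_\omega h ,$$
where $\omega$ runs over the poles $\pm in$ of $h$. Let $y\to\infty$. The left side increases to $\sum c_j$. The right side tends to $-c\sum_\omega\operatorname{Res}_\omega(h/k)=c\,h(0)=c$.

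If $c=0$, all residues vanish. Then $R$ is a polynomial that tends to zero on the imaginary axis, so $R=0$. ∎

## 3. A sum rule for waves on finite background

For the background signal $u=1$ we write
$$q_0=\tfrac12\sqrt{k^2+4},\qquad \Delta_0=\cos(Tq_0),\qquad S=\frac{\sin(Tq_0)}{q_0},$$
with $q_0\sim k/2$ at infinity. The function $S$ is entire in $k^2$. As a function of $k^2$ it has simple zeros at
$$k_n^2=n^2\nu^2-4,\qquad n\ge1,$$
and no others. At these points $\Delta_0=(-1)^n$.

The stable sidebands $n>N$ give real points $k_n\ge0$. The unstable ones give $k_n=2i\eta_n$, with $\eta_n=\sqrt{1-n^2\nu^2/4}$. The bound $|\Delta_u|\le1$ is not available at the imaginary points, so we remove them with the factor
$$p(k)=\prod_{n=1}^N(k^2-k_n^2).$$
This factor determines the functional. Define real numbers $a_l$, with $a_0=1$, and $F_N$ by
$$2kp(k)q_0(k)=k^{2N+2}\sum_{l\ge0}a_lk^{-2l},\qquad F_N=\sum_{l=0}^Na_lI_{2N+3-2l}.$$

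**Proposition 3.** *Let $u\in H^{N+1}$ satisfy*
$$I_j(u)=I_j(1),\qquad 1\le j\le N+1.\tag{6}$$
*Then*
$$F_N(u)-F_N(1)=\frac1{2T^2}\sum_{n>N}w_n\sum_\pm\big\|M_u(\pm k_n)-(-1)^n\mathbb 1\big\|^2,\tag{7}$$
*where $w_n=\nu^{2N+2}\prod_{l=0}^N(n^2-l^2)>0$. Consequently $F_N(u)\ge F_N(1)$, with equality if and only if $\Delta_u=\Delta_0$.*

*Proof.* We apply Lemma 2 to
$$R(k)=k\,p(k)\,\frac{\Delta_u(k)-\Delta_0(k)}{S(k)} .$$
By (3), $R$ is polynomially bounded on the circles $C_l$. Its only possible poles are the real points $\pm k_n$, $n>N$. At these points $dS/d(k^2)=(-1)^nT/(2n^2\nu^2)$. Moreover $n^2\nu^2p(k_n)=w_n$ and
$$\frac{k}{k^2-k_n^2}=\frac12\Big(\frac1{k-k_n}+\frac1{k+k_n}\Big).$$
The poles are therefore simple, with residues $-c_n^\pm$, where
$$c_n^\pm=\frac{w_n}{T}\big(1-(-1)^n\Delta_u(\pm k_n)\big)\ge0 .$$
If $k_{N+1}=0$, the two contributions at that point are added.

On the imaginary axis, Lemma 1 and (6) give $q_u-q_0=O(|k|^{-N-2})$. The quadratic term in (5) thus contributes only $O(|k|^{-2})$ to $R$, and
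$$R=-\frac T2\,k^{2N+2}\Big(\sum_{l\ge0}a_lk^{-2l}\Big)(q_u-q_0)+O(|k|^{-2}).$$
Insert the expansion of Lemma 1 with $m=N+1$. Since $I_1(u)=I_1(1)$, we obtain the form required in Lemma 2, with
$$c=\tfrac T2\big(F_N(u)-F_N(1)\big).$$
Lemma 2 and (2) now give (7).

Suppose that $F_N(u)=F_N(1)$. Then $R$ is a polynomial, and $\Delta_u(k_n)=(-1)^n$ for $n>N$. This value is an extremum of both $\Delta_u$ and $\Delta_0$ on the real axis. Their difference therefore has a double zero at $k_n$, while $S$ has a simple zero there if $k_n\ne0$. So the polynomial $R$ has infinitely many zeros, and $\Delta_u=\Delta_0$. The converse follows from (7) and (2). ∎

## 4. The minimizing signals

We now determine all signals with discriminant $\Delta_0$. After that we write out the case $N=1$ and show that lower order integrals do not suffice.

### 4.1. Multi-breathers

We recall the Darboux transformation [9,13]. Let $n\le N$, and let $\psi\ne0$ be a solution of (1) at $k=k_n$ whose direction is $T$-periodic. Let $\Pi(t)$ be the orthogonal projection onto $\psi(t)$. The matrix
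$$Y=\mathbb 1-\Pi+b\,\Pi,\qquad b=\frac{k-k_n}{k+k_n},$$
maps solutions of (1) for $u$ to solutions for
$$\tilde u=u+4\eta_n\frac{\psi_1\bar\psi_2}{|\psi_1|^2+|\psi_2|^2}.\tag{8}$$
We call this a *step at $k_n$*. Since $Y$ is periodic, $\Delta_{\tilde u}=\Delta_u$. The inverse is again a step at $k_n$, with matrix $bY^{-1}$ and projection $\mathbb 1-\Pi$.

A *breather signal* is a signal obtained from a constant of modulus one by at most $N$ steps at distinct points $k_n$. These are the signals of the background and of the Akhmediev multi-breathers.

**Proposition 4.** *A signal $u\in H^{N+1}$ has $\Delta_u=\Delta_0$ if and only if it is a breather signal. Hence the global minimizers of $F_N$ under the constraints (6) are exactly the breather signals.*

*Proof.* Breather signals have discriminant $\Delta_0$, and so they satisfy (6). Conversely, suppose that $\Delta_u=\Delta_0$. Let $M(t,k)=\Phi M_u\Phi^{-1}$ be the monodromy matrix based at $t$, and put
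$$L(t,k)=p(k)\,\frac{M(t,k)-\Delta_0(k)\mathbb 1}{S(k)} .$$
For real $k$ the numerator is traceless and skew-Hermitian, with determinant $1-\Delta_0^2=q_0^2S^2$. Its entries are thus bounded by $|q_0S|$, so $L$ has no real poles. The factor $p$ cancels the remaining zeros of $S$. By (3), applied to the shifted signal, $L$ is a polynomial in $k$. It is traceless and periodic in $t$, and
$$L'=[U,L],\qquad L(\bar k)^*=-L(k),\qquad \det L=q_0^2\prod_{n\in\mathcal N}(k^2-k_n^2)^2,\tag{9}$$
where $\mathcal N=\{1,\dots,N\}$. Its leading term is $-\frac i2\sigma_3k^{2|\mathcal N|+1}$. We remove the elements $n$ of $\mathcal N$ one at a time, keeping these properties.

If $L(t,k_n)$ vanishes for one $t$, it vanishes for all $t$, and so does $L(t,-k_n)$. We then divide $L$ by $k^2-k_n^2$.

Otherwise $L(t,k_n)$ is nilpotent and nonzero. Its kernel is periodic and, by (9), is spanned by a solution $\psi$ of (1). We perform the step with this $\psi$. In an orthonormal basis whose first vector is parallel to $\psi$,
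$$L=\begin{pmatrix}\ell_1&\ell_2\\\ell_3&-\ell_1\end{pmatrix},\qquad YLY^{-1}=\begin{pmatrix}\ell_1&b\,\ell_2\\\ell_3/b&-\ell_1\end{pmatrix}.$$
At $k_n$ we have $\ell_1=\ell_3=0$ and $\ell_2\ne0$. Since $\det L=-\ell_1^2-\ell_2\ell_3$ has a double zero there, $\ell_3$ vanishes at least to second order. So $YLY^{-1}$ is regular and vanishes at $k_n$. Because $Y(\bar k)^*=Y(k)^{-1}$, the same holds at $-k_n$. Thus $YLY^{-1}/(k^2-k_n^2)$ is a polynomial with the stated properties for $\tilde u$ and $\mathcal N\setminus\{n\}$.

When $\mathcal N$ is empty, $L$ has degree one. The first two relations in (9) give $L=U+i\mu\sigma_3$ with $\mu$ real. The third reads $(k/2-\mu)^2+|u|^2=k^2/4+1$, so $\mu=0$ and $|u|=1$. Finally $U'=[U,U]=0$, so the signal that remains is constant. Reversing the steps proves the claim. ∎

### 4.2. Soliton on finite background

For $1\le\nu<2$ we have $N=1$ and $F_1=I_5+(6-\nu^2)I_3$. Write $r=|u|^2-1$, $\eta=\eta_1$, and
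$$\bar H=\langle|u'|^2-r^2\rangle,\qquad K=\big\langle|u''|^2-6r|u'|^2-(r')^2+2r^3\big\rangle .$$
In displaced variables $u=Ge^{i\phi}-1$ we have $r=G(G-2\cos\phi)$. Up to scaling, $\bar H$ is the transformed Hamiltonian of [1] and $K-\nu^2\bar H$ is the functional of [3].

**Proposition 5.** *Let $1\le\nu<2$. Every $u\in H^2$ with $I_1(u)=1$ and $I_2(u)=0$ satisfies*
$$K(u)\ge\nu^2\bar H(u).\tag{10}$$
*Equality holds if and only if, up to a constant factor of modulus one, $u=1$ or $u=Ge^{i\phi}-1$ with*
$$Ge^{i\phi}=\frac\nu2\,\frac{\nu\cosh y+2i\eta\sinh y}{\cosh y-\eta\cos\nu(t-t_0)},\qquad y,t_0\in\mathbb R.\tag{11}$$

*Proof.* Since $\langle r\rangle=0$, we have $I_3=\bar H-1$ and $I_5=K-6\bar H+2$. Therefore $F_1(u)-F_1(1)=K-\nu^2\bar H$, and (10) follows from Proposition 3. By Proposition 4 and phase invariance, it remains to compute one step from $u=1$.

Put $\eta=\cos\theta$ and $\nu/2=\sin\theta$. At $k=k_1$ the system (1) has the two antiperiodic solutions
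$$e^{\pm i\nu t/2}\big(e^{\pm i\theta/2},-e^{\mp i\theta/2}\big).$$
For these, (8) gives the constants $-e^{\pm2i\theta}$. Every other direction is spanned by
$$\psi=\big(\cos(\zeta+\theta/2),-\cos(\zeta-\theta/2)\big),\qquad 2\zeta=\nu(t-t_1)+iy,$$
with real $t_1$ and $y$. Then
$$-2\psi_1\bar\psi_2=\cos\nu(t-t_1)+\cos(\theta+iy),\qquad |\psi|^2=\cosh y+\eta\cos\nu(t-t_1).$$
Substitution in (8) gives (11), with $t_0=t_1+T/2$. ∎

Formula (11) is the SFB signal at the position $x=y/(2\nu\eta)$, without the factor $e^{2ix}$.

**Remark 6.** The signals $e^{\pm i\nu t}$ also give equality in (10). The momentum constraint therefore cannot be omitted from the description of the minimizers.

### 4.3. The order is optimal

By Propositions 3 and 4, the breather signals minimize $I_{2N+3}$ when all lower integrals have their background values. The next result shows that no shorter list of integrals works.

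**Proposition 7.** *Let $1\le m\le N+1$. Arbitrarily close to $1$ there are trigonometric polynomials $u$ with*
$$I_j(u)=I_j(1)\quad(j\le2m),\qquad I_{2m+1}(u)>I_{2m+1}(1).$$
*If $m\le N$, there are also such polynomials with $I_{2m+1}(u)<I_{2m+1}(1)$.*

*Proof.* Take
$$u_\varepsilon=\sqrt{1-\varepsilon^2\langle|w|^2\rangle}+\varepsilon w,\qquad w=\sum_{n=1}^m\big(A_ne^{in\nu t}+B_ne^{-in\nu t}\big),$$
so that $I_1(u_\varepsilon)=1$. We compute $q_{u_\varepsilon}$ as a formal series in $1/k$.

For $u=1$ the solution of (4) is $z=q_0-k/2$. It satisfies $k=1/z-z$ and $2q_0=1/z+z$. For $u=1+\varepsilon w$ write $g=z+\varepsilon f+\varepsilon^2f_2+\dots$. Then
$$(2q_0+i\partial_t)f=\bar w-z^2w,\qquad 2q_0\langle f_2\rangle=-\langle f^2+2zwf\rangle .$$
The first order term of $q_u$ vanishes, and the second order term is $\langle f_2+wf\rangle=\langle kwf-f^2\rangle/(2q_0)$. The correction of the mean in $u_\varepsilon$ adds $-\langle|w|^2\rangle/(2q_0)$.

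The coefficients of $e^{in\nu t}$ and $e^{-in\nu t}$ in $f$ are $(\bar B_n-z^2A_n)/(2q_0-n\nu)$ and $(\bar A_n-z^2B_n)/(2q_0+n\nu)$. Inserting them gives, in each coefficient of the series,
$$q_{u_\varepsilon}-q_0=\frac{\varepsilon^2}{2q_0}\sum_{n=1}^m\frac{E_n-kP_n}{k^2-k_n^2}+O(\varepsilon^3),\tag{12}$$
where
$$E_n=(n^2\nu^2-2)(|A_n|^2+|B_n|^2)-4\operatorname{Re}(A_nB_n),\qquad P_n=n\nu(|A_n|^2-|B_n|^2).$$

The map
$$\Psi(\varepsilon,w)=\varepsilon^{-2}\big(I_j(u_\varepsilon)-I_j(1)\big)_{j=2}^{2m+1}$$
thus extends smoothly to $\varepsilon=0$, where it is a linear function of $(E_n,P_n)_{n\le m}$. This linear function is invertible. Indeed, the sum in (12) has a denominator of degree $2m$, so it is $O(k^{-2m-1})$ only if all $E_n$ and $P_n$ vanish.

Choose $A_n=B_n$, so that $P_n=0$. Imaginary $A_n$ gives $E_n=2n^2\nu^2|A_n|^2$, and real $A_n$ gives $E_n=2(n^2\nu^2-4)|A_n|^2$. Hence $E_n$ can take any positive value, and for $n\le N$ any negative value as well. We may therefore arrange that
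$$E_n=\pm\prod_{l\le m,\ l\ne n}(k_n^2-k_l^2)^{-1},\qquad n=1,\dots,m.$$
The product is positive for $n=m$. So the upper sign is available for $m\le N+1$, and the lower sign for $m\le N$. The sum in (12) becomes $\pm\prod_{n\le m}(k^2-k_n^2)^{-1}$, which means that $\Psi(0,w)=(0,\dots,0,\pm1)$.

At this $w$, scaling the pair $(A_n,B_n)$ changes $E_n$ and keeps $P_n=0$, while scaling $A_n$ alone changes $P_n$. Thus $\Psi(0,\cdot)$ is a submersion at $w$. The implicit function theorem solves $\Psi(\varepsilon,w(\varepsilon))=(0,\dots,0,\pm1)$ for all small $\varepsilon$. ∎

Taking $m=N+1$ shows that no condition on $I_1,\dots,I_{2N+2}$ alone can characterize the breather signals. Taking $m=2$ and the lower sign shows that (10) fails for every $\nu<1$.

### 4.4. Interpretations

In (11) the displaced phase satisfies $\tan\phi=(2\eta/\nu)\tanh y$, which does not depend on time. This was the hypothesis in [1]. The constraint $\bar H=0$ used there is now a conclusion too, since every minimizer has the integrals of the background. The range $1\le\nu<2$ corresponds to $1/\sqrt2\le\tilde\nu<\sqrt2$ and includes the example plotted in [1].

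There is no conflict with the instability proved in [3]. The background and the entire SFB orbit lie in one set of minimizers. Modulational instability is a motion inside this set. By (7), the functional rises above its minimum only through the spectral data of the stable sidebands.

The extreme wave is also an optimizer. For (11), the maximal temporal amplitude is given by [1]
$$\max_t|u|^2=1+\frac{\nu^2\eta}{\cosh y-\eta}.$$
For $1\le\nu<2$, consider maximizing $\max_t|u|$ subject to $I_1=1$, $I_2=0$ and $K\le\nu^2\bar H$. By Proposition 5, the only solution up to phase and time shift is the SFB signal at the extreme position $y=0$, of height $1+2\eta$. For general $N$, (8) bounds every minimizer by $1+2\sum_{n\le N}\eta_n$, the known peak height of multi-breathers [14].

## 5. Other backgrounds

Only the alternation of the discriminant was essential in Section 3. Let the period now be arbitrary. We call a smooth signal $v$ *finite-gap* if $\Delta_v^2=1$ has only finitely many nonreal roots. Examples are the dnoidal and cnoidal waves, taken over any number of their periods, whether stable or not.

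**Proposition 8.** *Let $v$ be finite-gap. There are an integer $m\ge1$, real points $\kappa_j$ and weights $\omega_j>0$ with the following property. If $u\in H^m$ and $I_l(u)=I_l(v)$ for $l\le2m$, then*
$$I_{2m+1}(u)-I_{2m+1}(v)=\sum_j\omega_j\,\|M_u(\kappa_j)-M_v(\kappa_j)\|^2 .$$
*Thus $v$ is a global constrained minimizer of $I_{2m+1}$. The minimizers are exactly the signals in $H^m$ with discriminant $\Delta_v$.*

*Proof.* Take $J$ large. By (3) and Rouché's theorem, $1-\Delta_v^2$ has $4J+2$ zeros inside $C_J$, two in each disc $|k-j\nu|<\nu/4$ with $|j|>J$, and no others. We may assume that all nonreal zeros lie inside $C_J$. Since $1-\Delta_v^2\ge0$ on the real axis, each outer pair is a double real zero $\kappa_j$. There $\Delta_v=(-1)^j$, and $M_v=(-1)^j\mathbb 1$ by (2).

Put $m=J+1$. Let $Q$ be the monic polynomial of degree $4m$ whose zeros are the inner zeros together with $\kappa_{J+1}$, counted twice. It is nonnegative on the real axis. Hence $1-\Delta_v^2=Qs^2$, where $s$ is entire and real on the real axis. The zeros of $s$ are simple and lie at the $\kappa_j$ with $j\le-J-1$ or $j\ge J+2$.

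By (3), the square of $k^{2m}s(k)/\sin(Tk/2)$ tends to $1$ as $k\to\infty$ outside the discs. This region is connected, so we can choose the sign of $s$ such that the quotient itself tends to $1$. Then $ds/dk$ has sign $(-1)^j$ at $\kappa_j$ for large $j$. Both signs alternate along consecutive zeros of $s$, including from $j=-J-1$ to $j=J+2$. They therefore agree at every zero.

The function $R=(\Delta_u-\Delta_v)/s$ is polynomially bounded on the circles. Its residues are
$$-\frac{1-(-1)^j\Delta_u(\kappa_j)}{|\partial_ks(\kappa_j)|}\le0 .$$
By Lemma 1 and (5), on the imaginary axis
$$R=-\frac{T\big(I_{2m+1}(u)-I_{2m+1}(v)\big)}{k}+o(1/|k|).$$
Lemma 2 and (2) give the identity, with $\omega_j=1/(4T|\partial_ks(\kappa_j)|)$. If its left side vanishes, Lemma 2 gives $R=0$, that is, $\Delta_u=\Delta_v$. Conversely, equal discriminants give equal integrals. ∎

## 6. Conclusion and remarks

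The critical point descriptions of the SFB in [1,3] have been replaced by a global minimum principle. It holds at every modulation frequency, has an exact remainder, and is of optimal order. With one unstable sideband it is the explicit inequality (10), which determines the SFB without an assumption on its phase. With several unstable sidebands the multi-breathers minimize as well. This is unavoidable, because they share all the integrals $I_j$ with the SFB.

The Ma and Peregrine solutions are not periodic in time and are not covered here. For a general finite-gap wave we have not determined the least possible $m$. Finally, the sum rule depends on integrability, so it does not transfer directly to more accurate models of surface waves.
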